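# A Tight Approximation for Sequential Hypothesis Testing with Arbitrary Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In active sequential hypothesis testing, one of $s$ hypotheses is drawn from a known prior. A policy buys noisy tests one at a time, announces an answer, and pays a penalty if the answer is wrong. The problem goes back to Chernoff (1959). Existing guarantees are asymptotic, or they deteriorate with the amount of noise. We give a randomized polynomial-time policy whose expected total payment is $O(\log s)$ times that of the best adaptive policy. The ratio does not depend on the noise, the costs, the penalties, the prior or the number of tests, and it holds whether or not tests can be repeated. It is the best possible up to a constant factor unless $\mathsf{NP}\subseteq\mathsf{BPP}$. In particular, optimal decision trees with noisy outcomes admit an $O(\log s)$-approximation for every pattern of noise.

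## 1 Introduction

A physician must decide which of $s$ conditions a patient has, or at least which treatment to give. Tests cost money, their results are unreliable, and a wrong decision is expensive. Which test should come next, and when should testing stop? The same question arises in fault diagnosis, controlled sensing and Bayesian active learning. Chernoff [Che59] formalized it as minimizing the *risk*: the expected cost of the tests plus the expected penalty.

Without noise, and with large penalties, this is the optimal decision tree problem. That problem has an $O(\log s)$-approximation [GNR17, CLS14] and a matching hardness result [CPRAM11]. The algorithms measure progress by the hypotheses that each outcome rules out.

A noisy outcome may rule out nothing. Many cheap, weak tests may be worth more than one accurate test. The noise may also be *persistent*, so that repeating a test returns the same result. The known approximation ratios for noisy tests involve a parameter of the noise, such as the smallest separation between two outcome distributions or the number of noisy outcomes per hypothesis. This leaves a basic question: *can sequential testing with arbitrary noise be approximated as well as testing without noise?* We show that it can.

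### 1.1 Results and Techniques

Each hypothesis has a label, which is the correct answer for it, and a penalty for answering otherwise. Each test has a cost and can be run once. Given the true hypothesis, the outcomes are independent, with arbitrary known distributions.

**Theorem 1.1 (Arbitrary Noise).** *There is a randomized polynomial-time policy for sequential hypothesis testing whose risk is $O(\log s)$ times the risk of an optimal adaptive policy.*

To our knowledge, no polylogarithmic ratio independent of the noise was known, even for unit costs. The theorem extends to Chernoff's model of repeatable tests (§7.2). Since the ratio does not depend on the penalties, it also covers exact identification.

**Corollary 1.2 (Noisy Decision Trees).** *Suppose that the outcomes of all tests together determine the label. Then the label can be found, without error, at $O(\log s)$ times the optimal expected cost in randomized polynomial time.*

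Jia, Navidi, Nagarajan and Ravi [JNNR19] obtained the ratio $O(\min\{h,r\}+\log s)$ for this problem, where $h$ and $r$ bound the number of noisy outcomes per hypothesis and per test. They also obtained $O(\log s)$ for a class of instances in which almost all outcomes are noisy. Corollary 1.2 has no such restriction. The known hardness of the noiseless case shows that our ratio is tight.

**Theorem 1.3 (Lower Bound).** *Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized polynomial-time policy has approximation ratio $o(\log s)$.*

#### 1.1.1 Techniques

We start from the scenario submodular cover algorithm of Ghuge, Gupta and Nagarajan [GGN21], which builds on [INZ12, NKN20]. It credits an item both for *information gain* and for *relative function gain*. Its analysis follows one reference path of the optimal policy, called the stem. If many scenarios leave the stem, some item is informative. Otherwise some item on the stem makes progress on the function. This bounds the total gain from below, while a harmonic sum bounds it from above, and the two bounds are compared over phases of doubling cost.

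We keep this plan. Noise requires three further steps.

**A random stem.** We run the optimal policy on fictitious outcomes, drawn independently from the current posterior marginals. Once no test has high mutual information per unit cost, no policy of limited cost can distinguish these outcomes from real ones.

**An auction for evidence.** With independent outcomes, the task is to accumulate log-likelihood evidence against many hypotheses at once. Evidence can be negative, and the amount needed can be enormous, so greedy selection by relative gain would lose a factor depending on the penalties. We let hypotheses bid for tests out of constant budgets. At cost $O(B)$, this matches any policy of cost $B$ on most hypotheses.

**Randomized elimination.** In a covering problem, extra observations never hurt. Here they can revive a hypothesis that the optimal policy would have dismissed, and pursuing it can be too expensive. We therefore discard hypotheses at random, with probability inversely proportional to their expected penalty. If the optimal policy's tests would not dismiss a hypothesis either, the effort spent on it is charged to that policy's errors.

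### 1.2 Related Work

Chernoff's procedure [Che59] is asymptotically optimal for a fixed instance as the cost of a test tends to zero. Naghshvar and Javidi [NJ13] give further bounds on the optimal risk and asymptotically optimal policies.

Golovin, Krause and Ray [GKR10] reduce noisy instances to noiseless ones. Their ratio depends on the logarithm of the least probability of a joint outcome, which can be linear in the number of tests. We use their potential, the number of pairs of hypotheses with different labels. The guarantees of [CHKK15, CHK17] for persistent noise, and of [GJL21] for repeatable tests, depend on noise or separation parameters. Correlated outcomes have also been studied for Pandora's box [CGMT23] and for function certification [GMS26].

Several of our tools have precedents. Removing correlation by conditioning, paid for by entropy, appears in [Mon08, RT12]. Comparing an adaptive experiment with a reference model through Hellinger distances appears in [FKQR21]; see also [Jay09]. The auction is related to primal-dual algorithms for knapsack cover [CS08, DHK16] and to budgeted voting rules [PS20]. Stopping at a rate inversely proportional to the current loss is an idea of Ma and Tzamos [MT23]. Our upper bounds are proved in full and do not rely on theorems from these papers.

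## 2 Definitions

There is a set $\Omega$ of $s\ge2$ hypotheses. Hypothesis $j$ has prior probability $\pi_\emptyset(j)>0$, label $y(j)$ and penalty $L_j\ge0$. The true hypothesis is denoted by $\Theta$.

Each test $e$ in a finite set $E$ has a cost $c_e>0$ and an outcome $X_e$ in a finite alphabet. Given $\Theta=j$, the outcomes are independent and $X_e$ has distribution $P_{j,e}$. All data are explicit rationals. We write $c(S)=\sum_{e\in S}c_e$.

A *policy* adaptively runs a set $S$ of distinct tests and outputs a label $\hat y$. Its risk is
$$\mathbb E\big[c(S)+L_\Theta\cdot\mathbf 1[\hat y\ne y(\Theta)]\big].$$
The minimum risk is $\mathtt{OPT}$.

After the tests in $S$ have been run, the posterior is $\pi_S(j)\propto\pi_\emptyset(j)\prod_{e\in S}P_{j,e}(X_e)$. This formula remains valid when $S$ is chosen adaptively and with private randomness. The *stake* of $j$ is
$$w_j(S):=L_j\,\pi_S(j).$$
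The *information gain* $I_e\ge0$ of a test is the mutual information between $X_e$ and $\Theta$ under the current posterior. It equals the expected decrease in the entropy of the posterior. Hence, from any state, the tests run later have total information gain at most $\ln s$ in expectation.

We regard all outcomes as drawn in advance, so two policies can be run on the same outcomes. We may reveal the run of either policy first. Conditioned on that run, the other policy selects its remaining tests adaptively.

The following estimates are proved in Appendix A.

**Lemma 2.1.** *Suppose that the $X_e$ are independent, and let $Y_e\ge0$ be a function of $X_e$ with $\mathbb E Y_e\le1$. Put $Z_e=-\ln Y_e\in(-\infty,\infty]$ and $u_e(\lambda)=1-\mathbb E Y_e^\lambda\in[0,1]$ for $0<\lambda\le\frac12$. Let $A=\{e_1,e_2,\ldots\}$ be selected adaptively, and write $Z(A)=\sum_{e\in A}Z_e$.*

*(a) For $z>0$, the probability that some partial sum of $Z_{e_1},Z_{e_2},\ldots$ is at most $-z$ is at most $e^{-z}$.*

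*(b) If each $\lambda_k\in(0,\frac12]$ is chosen before $X_{e_k}$ is seen, then $\exp\sum_{k\le m}\big(u_{e_k}(\lambda_k)-\lambda_kZ_{e_k}\big)$ is a supermartingale in $m$. In particular, its exponent ever reaches $z>0$ with probability at most $e^{-z}$.*

*(c) For fixed $\lambda\in(0,\frac12]$ and $z\in(0,1]$,*
$$\Pr[\lambda Z(A)\ge z]\le \frac{20}{z^2}\;\mathbb E\sum_{e\in A}u_e(\lambda).$$

## 3 Sequential Testing with Noisy Outcomes

We first state a partial version of the result. Its input is a budget $B$, a weight $a_j\ge0$ and a target $t_j>0$ for each hypothesis in some set, with $\sum_ja_j=1$. The aim is to bring most stakes close to their targets whenever a policy of cost $B$ does so.

**Theorem 3.1.** *There are an absolute constant $C>16e^2$ and a polynomial-time procedure $\mathrm{Partial}(B,a,t)$ with the following properties. Condition on any history. Let $S$ and $S^+$ be the sets of all tests run before and after the call.*

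1. *The call costs at most $O(B)\cdot(1+I)$, where $I$ is the total information gain of its tests.*
2. *If $T$ is the set of tests run by any deterministic policy, then*
$$\sum_j a_j\Pr\big[c(T)\le B,\ \ w_j(S\cup T)\le t_j,\ \ w_j(S^+)>Ct_j\big]\le\frac1{16}.$$

We prove this theorem in §5. The full algorithm needs two more definitions.

**Conflicts.** The algorithm maintains a set $H\subseteq\Omega$ of candidates. A *conflict* is an unordered pair in $H$ with different labels. Let $Q(H)$ be the number of conflicts, and let $d_j$ be the number that contain $j$. Removing a candidate does not change the posterior, which is always taken over all of $\Omega$.

**Pair sets.** Fix a budget $B$ and distinct $i,j\in\Omega$. Put $\beta=B/s^2$ and
$$h_e=1-\sum_x\sqrt{P_{i,e}(x)P_{j,e}(x)}.$$
Sort the tests of cost at most $\beta$ by non-increasing $h_e/c_e$. Let $A_{ij}=A_{ji}$ be the shortest prefix of cost at least $\beta$, and let $g_{ij}=\beta h_e/c_e$ for the last test $e$ of this prefix. If there is no such prefix, take the whole list and set $g_{ij}=0$. Also set $g_{ii}=0$. These sets do not depend on any outcome, and their total cost is at most $\binom s2\cdot2\beta\le B$.

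Let $K=\lceil1+2\ln s\rceil$. Let $B_0$ be the smaller of $\min_ec_e$ and the least risk of a policy that runs no test. If $B_0=0$, we answer immediately.

> **Algorithm 1: sequential testing**
>
> Set $H\gets\Omega$ and $B\gets B_0$. While $H$ has a conflict, run a *phase*:
>
> 1. Run all tests in the pair sets for budget $B$ that have not been run.
> 2. Repeat the following *round* $8K$ times, or until $H$ has no conflict at the end of a round.
>    - Set $a_j\gets d_j/(2Q(H))$ and $t_j\gets a_jB$ for $j\in H$. These values stay fixed for the round.
>    - Call $\mathrm{Partial}(B,a,Kt)$, then prune.
>    - Call $\mathrm{Partial}(B,a,t)$, then prune.
> 3. Double $B$.
>
> Output the common label of $H$, or any label if $H$ is empty.
>
> To *prune*, remove each $j\in H$ independently with probability $p_j=\min\{1,Ct_j/w_j(S)\}$, where $S$ is the set of tests run so far. If $w_j(S)=0$, then $p_j=1$.

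Once $B\ge s^2\max_jL_j$, pruning removes every candidate. So the number of rounds is polynomial in the input size.

Let $\Gamma$ be the expected sum of the budgets $B$ of all executed rounds. The key lemma bounds this sum.

**Lemma 3.2.** $\Gamma=O(K)\cdot\mathtt{OPT}$.

*Proof of Theorem 1.1.* Let $B_{\rm last}$ be the budget of the last round. Every earlier phase has $8K$ rounds, and the budgets of these phases sum to $B_{\rm last}-B_0$. Since $B_0\le\mathtt{OPT}$,
$$\mathbb E B_{\rm last}\le\frac{\Gamma}{8K}+\mathtt{OPT}.\tag{1}$$

The pair sets have expected cost at most $\Gamma$. Conditioned on the start of a phase, the expected information gain during that phase is at most $\ln s$. By Theorem 3.1 and (1), the calls to Partial therefore have expected cost
$$O(\Gamma+\ln s\cdot\mathbb E B_{\rm last})=O(\Gamma+K\cdot\mathtt{OPT}).$$

The output is wrong only if $\Theta$ is removed. Given the history, the expected penalty caused by one pruning step is at most $\sum_{j\in H}p_jw_j(S)\le CB$. So the expected penalty is at most $2C\Gamma$. Lemma 3.2 completes the proof. ∎

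**Remark.** We describe the algorithm with exact real arithmetic. Appendix B explains why polynomial precision suffices. We have not tried to optimize constants.

## 4 Proof of the Key Lemma (Lemma 3.2)

Fix a deterministic optimal policy. Let $T$ be the set of tests it runs and $y^*$ its answer. Conditioning on $T$ will always include the outcomes of these tests. Define
$$b:=c(T)+\sum_{j:\,y(j)\ne y^*}w_j(T).$$
Then $\mathbb E b=\mathtt{OPT}$, and $b\ge B_0$ always.

The *gain* of a round is the sum of $a_j$ over the candidates removed in it. Define the total gain
$$G:=\mathbb E\sum_{\text{rounds}}B\cdot\text{gain}.$$
We bound $G$ from below round by round, and from above along each run of the algorithm.

### 4.1 A Lower Bound for $G$

Consider an executed round. Let $S_0,S_1,S_2$ be the sets of tests run by its start, by the end of its first call, and by the end of its second call.

Every conflict has an endpoint whose label is not $y^*$. So, at the start of the round,
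$$\sum_{j\in H:\,y(j)\ne y^*}t_j\ge\frac B2.\tag{2}$$
Call such a candidate $j$ a *survivor* if it is not removed during the round. Every survivor has $w_j(S_2)>Ct_j$.

Put $v_j=w_j(S_1\cup T)$, $x=B/(s^2b)$ and $x_0=(320s)^2$. Give each survivor the first type in the following list whose condition holds.

1. $B<b$.
2. $v_j\le t_j$.
3. $w_j(S_1)\le CKv_j$.
4. $x\le x_0$ and $w_j(S_0\cup T)\le Kt_j$.
5. $x\le x_0$.
6. $g_{\Theta j}^2<x$.
7. $g_{\Theta j}^2\ge x$.

Let $W_k$ be the expected sum of $t_j$ over all rounds and all survivors of type $k$. By (2),
$$G\ge\frac\Gamma2-\sum_{k=1}^7W_k.\tag{3}$$
Below, fixing a round means fixing its phase and its position in the phase. Its budget is then deterministic. A round that is not executed contributes zero.

**Lemma 4.1.** $W_1\le16K\cdot\mathtt{OPT}$ *and* $W_2+W_4\le\Gamma/8$.

*Proof.* The phase budgets smaller than $b$ sum to at most $2b$, and each phase has at most $8K$ rounds. This gives the first bound.

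A survivor of type 2 has $c(T)\le B$, $w_j(S_1\cup T)\le t_j$ and $w_j(S_2)>Ct_j$. Theorem 3.1, applied to the second call of each round, gives $W_2\le\Gamma/16$.

A survivor of type 4 has $c(T)\le B$, $w_j(S_0\cup T)\le Kt_j$ and $w_j(S_1)>CKv_j>CKt_j$. Applying the theorem to the first call gives $W_4\le\Gamma/16$. ∎

**Lemma 4.2.** $W_3\le K\cdot\mathtt{OPT}$.

*Proof.* Consider the first pruning step of a round. For a survivor of type 3,
$$p_jv_j\ge\min\{v_j,\ t_j/K\}=t_j/K.$$
Condition on $T$ and on the algorithm's history just before this step. The conditional expectation of
$$L_\Theta\cdot\mathbf 1[\Theta\text{ is removed in this step and }y(\Theta)\ne y^*]$$
equals $\sum_{j\in H:\,y(j)\ne y^*}p_jv_j$. The true hypothesis is removed at most once. Summing over rounds gives
$$W_3/K\le\mathbb E\big[L_\Theta\mathbf 1[y(\Theta)\ne y^*]\big]\le\mathtt{OPT}.\qquad∎$$

**Lemma 4.3.** $W_5=O(K)\cdot\mathtt{OPT}$.

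*Proof.* Condition on $T$ and fix a round. A survivor of type 5 has $t_j<w_j(S_0\cup T)/K$. Posterior probabilities are martingales, so the expected contribution of the round is at most
$$\frac1K\sum_{j:\,y(j)\ne y^*}w_j(T)\le\frac bK.$$
Type 5 requires $b\le B\le x_0s^2b$. There are $O(K)$ such phases, and so $O(K^2)$ such rounds. Their total contribution is $O(K)\,b$. ∎

In the last two types, $x>x_0$, so our budget far exceeds the optimal policy's spending. The pair sets then force one of two situations. Either $T$ adds almost no evidence between $\Theta$ and $j$, or our tests outside $T$ already separate them very well.

For a pair $i,j$, we apply Lemma 2.1 conditioned on $\Theta=i$, with $Y_e=P_{j,e}(X_e)/P_{i,e}(X_e)$. Then $u_e(\frac12)=h_e$. Note that $x=\beta/b$.

**Lemma 4.4.** $W_6\le\Gamma/8$.

*Proof.* Fix a round, condition on the history up to $S_1$, and fix $j$. If $j$ has type 6, then $v_j>0$ and
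$$16e^2<CK<\frac{w_j(S_1)}{v_j}=\frac{\pi_{S_1}(\Theta)}{\pi_{S_1\cup T}(\Theta)}\cdot e^{Z(T\setminus S_1)}.\tag{4}$$
Given the outcomes of $S_1\cup T$, the first factor on the right has expectation at most $\sum_i\pi_{S_1}(i)=1$. So it exceeds 16 with probability at most $1/16$.

For the second factor, condition also on $\Theta=i$. If $i=j$, the factor is 1. Otherwise write $g=g_{ij}$. Type 6 implies
$$c(T)\le b\le b_0:=\frac{\beta}{\max\{g^2,x_0\}}.$$
Stop the optimal policy just before its cost would exceed $b_0$. Each test of the truncated policy costs at most $\beta$. Those outside $S_1$ are outside $A_{ij}$, so they satisfy $h_e\le gc_e/\beta$. Their values $h_e$ therefore sum to at most
$$gb_0/\beta\le1/\sqrt{x_0}\le1/320.$$
By Lemma 2.1(c) with $\lambda=\frac12$ and $z=1$, the probability that $c(T)\le b_0$ and $Z(T\setminus S_1)\ge2$ is at most $1/16$.

By (4), $j$ has type 6 with probability at most $1/8$. Multiplying by $t_j$ and summing over candidates and rounds proves the lemma. ∎

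**Lemma 4.5.** $W_7=O(K)\cdot\mathtt{OPT}$.

*Proof.* Condition on $T$. Fix a round with $x>x_0$ and a hypothesis $j$ with $y(j)\ne y^*$.

Consider any $i$ with $\pi_T(i)>0$ and $g_{ij}^2\ge x$. Since $c(A_{ij})\ge\beta$ and $c(T)\le\beta/2$,
$$\sum_{e\in A_{ij}\setminus T}h_e\ge\frac{g_{ij}}2\ge\frac{\sqrt x}2.$$
When $\Theta=i$, Bayes' rule gives
$$v_j\le\frac{v_j}{\pi_{S_1\cup T}(i)}=\frac{w_j(T)}{\pi_T(i)}\,e^{-Z(S_1\setminus T)}.$$
If the round is executed, then $A_{ij}\subseteq S_1$. Lemma 2.1(b) with $\lambda=\frac12$, together with $w_j(T)\le b$, now gives
$$\mathbb E\big[\mathbf 1[\text{executed}]\sqrt{v_j}\ \big|\ T,\ \Theta=i\big]\le\sqrt{b/\pi_T(i)}\;e^{-\sqrt x/2}.$$

A survivor of type 7 has $t_j<v_j$ and $t_j\le B$, so $t_j\le\sqrt{Bv_j}$. Average over $i$, using $\sum_i\sqrt{\pi_T(i)}\le\sqrt s$, and sum over $j$. The round contributes at most
$$s^{3/2}\sqrt{Bb}\;e^{-\sqrt x/2}=s^{5/2}\sqrt x\,e^{-\sqrt x/2}\,b\le x^2e^{-\sqrt x/2}\,b,$$
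where we used $s\le\sqrt x$. The value $x$ doubles from one phase to the next, so these bounds sum to $O(b)$ over phases. Each phase has at most $8K$ rounds. ∎

Substituting Lemmas 4.1–4.5 into (3), we obtain
$$G\ge\frac\Gamma4-O(K)\cdot\mathtt{OPT}.\tag{5}$$

### 4.2 An Upper Bound for $G$

Removing a set $D$ of candidates destroys at least $\frac12\sum_{j\in D}d_j=Q(H)\sum_{j\in D}a_j$ conflicts. So the gain of a round is at most the relative decrease in $Q(H)$.

The integer $Q(H)$ starts below $s^2$ and never increases. Along any run, its relative decreases sum to at most $\sum_{q=1}^{s^2}1/q\le K$. By (1),
$$G\le K\cdot\mathbb E B_{\rm last}\le\frac\Gamma8+K\cdot\mathtt{OPT}.\tag{6}$$

### 4.3 Wrapping Up

The number of rounds is bounded, so $\Gamma$ is finite. Inequalities (5) and (6) give $\Gamma/8\le O(K)\cdot\mathtt{OPT}$. This proves Lemma 3.2. ∎

## 5 The Partial Testing Algorithm

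It remains to prove Theorem 3.1. We use the constants
$$\xi=\frac1{1200},\qquad\gamma=\ln\frac1\xi<8,\qquad C=\frac{32}{\xi^3},$$
and we write $B_1=32B/\xi$.

### 5.1 The Algorithm

The procedure begins with an *information step*. While some unused test has $I_e\ge\xi^3c_e/B_1$, it runs such a test and updates the posterior.

Let $S'$ be the set of all tests run by the end of this step, and let $\pi=\pi_{S'}$. For each unused test define
$$\bar P_e=\sum_i\pi(i)P_{i,e}.$$
The *reference distribution* $\bar P$ draws the unused outcomes independently from these marginals. We denote its expectation by $\bar{\mathbb E}$. For $j$ with $\pi(j)>0$, put
$$Y_{ej}=\frac{P_{j,e}(X_e)}{\bar P_e(X_e)},\qquad Z_{ej}=-\ln Y_{ej},\qquad u_{ej}(\lambda)=1-\bar{\mathbb E}\,Y_{ej}^\lambda.$$
Thus $Z_{ej}$ is the evidence that test $e$ gives against $j$. Since $\bar{\mathbb E}Y_{ej}=1$, Lemma 2.1 applies under $\bar P$.

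For a set $A$ of unused tests, write $Y_j(A)=\prod_{e\in A}Y_{ej}$, $Z_j(A)=\sum_{e\in A}Z_{ej}$ and $\bar Y(A)=\sum_j\pi(j)Y_j(A)$. On outcomes of positive true probability,
$$w_j(S'\cup A)=w_j(S')\,\frac{Y_j(A)}{\bar Y(A)}.\tag{7}$$

The second step is an auction. Hypotheses with $w_j(S')=0$ are ignored, since their stakes remain zero. Every other hypothesis in the input has the requirement
$$R_j=\ln\frac{\xi^2\,w_j(S')}{16\,t_j}.$$
Let $A$ be the set of tests run so far in the auction, and let $r_j=R_j-Z_j(A)$. Hypothesis $j$ is *covered*, permanently, as soon as $r_j\le0$. It has a price $\lambda_j$ and a total payment $q_j$. It is *active* if it is not covered and $q_j<30$.

> **Algorithm 2: $\mathrm{Partial}(B,a,t)$**
>
> Run the information step, and fix $\bar P$ and the requirements $R_j$.
>
> Set all $q_j\gets0$. For each uncovered $j$, let $\lambda_j$ be the power of two with $1\le\lambda_j(R_j+2)<2$. Repeat:
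>
> 1. If some unused test $e$ has
> $$U_e:=\sum_{j\text{ active}}a_j\,u_{ej}(\lambda_j)\ \ge\ \frac{\xi c_e}{B},$$
> then add $u_{ej}(\lambda_j)\cdot\xi c_e/(BU_e)$ to $q_j$ for every active $j$, and run $e$.
> 2. Otherwise, if some active $j$ has $q_j<10$ and $\lambda_j(r_j+2)<1$, then double $\lambda_j$.
> 3. Otherwise, stop.

Whenever a price is set, we have $r_j>0$ and $\lambda_j(r_j+2)<2$. Prices are powers of two, so they never exceed $\frac12$. In particular, there are only polynomially many doublings.

Each payment by $j$ is at most $u_{ej}(\lambda_j)\le1$, so $q_j\le31$ always. The payments for a test $e$, weighted by the $a_j$, sum to $\xi c_e/B$. Hence
$$c(A)\le31B/\xi.\tag{8}$$
The information step costs at most $B_1/\xi^3$ times its total information gain. This proves part 1 of Theorem 3.1.

### 5.2 Analysis of the Information Step

Condition on the history up to $S'$. The next lemma shows that the reference distribution can play the role of the stem.

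**Lemma 5.1.** *Let $A'$ be the set of unused tests run by a deterministic policy that costs at most $B_1$ on all outcomes. The total variation distance between the distributions of its transcript under the true law and under $\bar P$ is*
$$\bar{\mathbb E}\,(1-\bar Y(A'))^+=\bar{\mathbb E}\,(\bar Y(A')-1)^+\le12\xi.$$

*Proof.* The true law of the transcript has density $\bar Y(A')$ with respect to its reference law. This gives the two expressions for the distance.

For any distributions $P,P'$, Jensen's inequality gives
$$\mathrm{KL}(P\|P')\ge-2\ln\sum_x\sqrt{P(x)P'(x)}\ge2\Big(1-\sum_x\sqrt{P(x)P'(x)}\Big).$$
We have $I_e=\sum_j\pi(j)\,\mathrm{KL}(P_{j,e}\|\bar P_e)$, and the information step has ended. So every unused test satisfies
$$\sum_j\pi(j)\,u_{ej}(\tfrac12)\le\frac{I_e}2\le\frac{\xi^3c_e}{2B_1}.$$
Lemma 2.1(c), with $\lambda=\frac12$ and $z=\xi$, now yields
$$\sum_j\pi(j)\,\bar P[Z_j(A')\ge2\xi]\le\frac{20}{\xi^2}\cdot\frac{\xi^3}2=10\xi.$$
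Here it matters that the law of $A'$ under $\bar P$ is the same for all $j$.

Finally, $(1-Y_j(A'))^+\le2\xi+\mathbf 1[Z_j(A')\ge2\xi]$. Averaging over $j$ and using convexity proves the lemma. ∎

### 5.3 Analysis of the Auction

All probabilities in this subsection are taken under $\bar P$. We first show that hypotheses rarely exhaust their budgets.

**Lemma 5.2.** *For each $j$, the probability that $j$ ends the auction neither covered nor active is at most $2\xi$.*

*Proof.* When the price of $j$ is set to $\lambda=2^{-k}$, we have $\lambda r_j<2$. By Lemma 2.1(a), the probability that $r_j$ later exceeds its value at that moment by $\gamma/\lambda$ is at most $\xi^{2^k}$. These probabilities sum to at most $\xi$ over $k\ge1$. Outside these events, $\lambda_jr_j<2+\gamma$ throughout the auction.

Consider the moment just after the test that first brings $q_j$ to at least 10. At that moment $q_j<11$, and the price never changes again. By Lemma 2.1(b), except with probability $\xi$, the later tests satisfy
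$$\sum_eu_{ej}(\lambda_j)<\gamma+\lambda_j\sum_eZ_{ej}$$
at all times. While $j$ is uncovered, their total evidence is less than the residual at that moment. So the last term is less than $2+\gamma$. Thus $q_j<13+2\gamma<30$ as long as $j$ is uncovered. ∎

**Lemma 5.3.** *Let $T'$ be the set of unused tests run by a deterministic policy that costs at most $B$ on all outcomes. Then*
$$\sum_ja_j\,\bar P\big[Z_j(T')\ge R_j+\gamma+2\text{ and }j\text{ is never covered}\big]\le25\xi.$$

*Proof.* Let $A,\lambda_j,r_j,q_j$ denote the final values. Let $\lambda_{j,e}$ be the price of $j$ when test $e$ was run. For each $j$ that is active at the end, consider four events.

1. $\lambda_jZ_j(T'\setminus A)\ge1$.
2. The payments of $j$ for tests in $T'$ total at least 1.
3. Some partial sum of the $Z_{ej}$ over $e\in A\setminus T'$, in auction order, is at most $-\gamma$.
4. $\sum_{e\in A\setminus T'}\big(u_{ej}(\lambda_{j,e})-\lambda_{j,e}Z_{ej}\big)\ge\gamma$.

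We bound their probabilities, weighted by the $a_j$.

For event 1, reveal the auction first. Every remaining test has $U_e<\xi c_e/B$. So Lemma 2.1(c) gives total weight at most $20\,\bar{\mathbb E}\sum_{e\in T'\setminus A}U_e\le20\xi$.

For event 2, the weighted payments for tests in $T'$ total at most $\xi c(T')/B\le\xi$. So this event has weight at most $\xi$.

For events 3 and 4, reveal $T'$ first. Parts (a) and (b) of Lemma 2.1 give weight at most $\xi$ each.

Together with Lemma 5.2, these bounds sum to $25\xi$. It remains to rule out a hypothesis $j$ that is active at the end, has $Z_j(T')\ge R_j+\gamma+2$, and satisfies none of the four events.

For such a $j$, all evidence from $A\cup T'$ is finite, because $j$ is uncovered and event 1 fails. Put $D=Z_j(A\setminus T')$, so that $D>-\gamma$. Then
$$Z_j(T'\setminus A)=Z_j(T')-Z_j(A)+D\ge(r_j+2)+(D+\gamma).$$
Both terms on the right are positive. Since event 1 fails,
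$$\lambda_j(r_j+2)<1\qquad\text{and}\qquad\lambda_j(D+\gamma)<1.\tag{9}$$
The auction stopped without doubling $\lambda_j$. So the first inequality in (9) forces $q_j\ge10$.

Now list $A\setminus T'$ in auction order as $e_1,\ldots,e_m$. Put $\mu_k=\lambda_{j,e_k}$ and $\mu_{m+1}=\lambda_j$. Let $D_k>-\gamma$ be the partial sums of the evidence. Prices never decrease, so summation by parts and (9) give
$$\sum_{k=1}^m\mu_kZ_{e_kj}=\lambda_jD-\sum_{k=1}^m(\mu_{k+1}-\mu_k)D_k\le\lambda_j(D+\gamma)<1.$$
Since event 4 fails, $j$ pays less than $\gamma+1$ for tests outside $T'$. Since event 2 fails, it pays less than 1 for tests in $T'$. Hence $q_j<\gamma+2<10$, a contradiction. ∎

### 5.4 Completing the Proof of Theorem 3.1

Given the initial history and $T$, the expectation of $w_j(S'\cup T)$ is $w_j(S\cup T)$. By Markov's inequality,
$$\Pr\big[w_j(S\cup T)\le t_j\ \text{ and }\ w_j(S'\cup T)>t_j/\xi\big]\le\xi.\tag{10}$$

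Now condition on the history up to $S'$. Stop the comparison policy just before its cost would exceed $B$, and let $T'$ be its set of tests outside $S'$. On outcomes for which the policy is undefined, let it stop. If $c(T)\le B$, then $S'\cup T'=S'\cup T$. Define
$$F=\sum_ja_j\,\mathbf 1\big[w_j(S'\cup T')\le t_j/\xi,\ \ w_j(S'\cup A)>Ct_j\big]\in[0,1],$$
with $F=0$ on outcomes of true probability zero.

By (8), running the auction and then $T'$ costs at most $B_1$. So Lemma 5.1 gives $\mathbb EF\le\bar{\mathbb E}F+12\xi$. To bound $\bar{\mathbb E}F$, we exclude the following events under $\bar P$.

- $\bar Y(T')>2$ or $\bar Y(A)<\frac12$. By Lemma 5.1, this has probability at most $12\xi+24\xi$.
- The event in Lemma 5.3, of total weight at most $25\xi$.
- Hypothesis $j$ is covered, but its final evidence $Z_j(A)$ is below $R_j-\gamma$. By Lemma 2.1(a), this has probability at most $\xi$ for each $j$.

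Suppose that none of these occurs for $j$, and that $w_j(S'\cup T')\le t_j/\xi$. By (7), $w_j(S')Y_j(T')\le2t_j/\xi$. Therefore
$$Z_j(T')\ge R_j+\gamma+\ln8\ge R_j+\gamma+2.$$
So $j$ is covered, and $Z_j(A)\ge R_j-\gamma$. Using (7) again,
$$w_j(S'\cup A)\le2\,w_j(S')\,e^{\gamma-R_j}=\frac{32\,t_j}{\xi^3}=Ct_j.$$

Thus $\bar{\mathbb E}F\le62\xi$ and $\mathbb EF\le74\xi$. Adding (10), the sum in part 2 of the theorem is at most $75\xi=1/16$. ∎

## 6 Lower Bound

We first relate risk to exact identification. Let $p$ be the product of $\min_j\pi_\emptyset(j)$ and, over all tests $e$, the smallest positive value of $P_{j,e}(x)$. This number has polynomial bit length, and every nonzero posterior probability is at least $p$.

**Lemma 6.1.** *Suppose that the outcomes of all tests determine the label, and set every penalty to $c(E)/p$. Then any policy can be turned efficiently into an error-free policy whose expected cost is at most the original risk.*

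*Proof.* When the policy stops, check whether the posterior is supported on one label. If it is, output that label. Otherwise run all remaining tests. In the latter case, any answer would have been wrong with conditional probability at least $p$. So the conditional expected penalty was at least $c(E)$, which covers the extra cost. ∎

*Proof of Theorem 1.3.* Chakaravarthy et al. [CPRAM11] prove that the following problem is NP-hard to approximate within a factor $\Omega(\log s)$: given $s$ hypotheses, a prior, and noiseless binary tests of unit cost, find a decision tree of least expected cost that identifies the hypothesis.

Give the hypotheses distinct labels and the penalties of Lemma 6.1. A policy with ratio $\alpha$ becomes an error-free policy with ratio $\alpha$. Fix its random bits and run it on each of the $s$ hypotheses. This produces a decision tree in polynomial time. By Markov's inequality, the tree is $2\alpha$-approximate with probability at least $\frac12$. ∎

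## 7 Applications

### 7.1 Optimal Decision Tree with Noisy Outcomes

With the penalties of Lemma 6.1, the optimal risk is at most the optimal cost of error-free identification. Applying Theorem 1.1 and then Lemma 6.1 proves Corollary 1.2. These penalties can be exponentially large in the number of tests, so it is essential that the ratio does not depend on them.

### 7.2 Repeatable Tests

In Chernoff's model, a test can be repeated with fresh noise. Let $L=\max_jL_j$. Stopping a policy just before its cost would exceed $L$ at most doubles its risk. So it suffices to make $\lceil L/c_e\rceil$ independent copies of each test $e$ and apply Theorem 1.1.

This gives a ratio $\alpha=O(\log s)$. The copies can be represented by counters, so the running time is polynomial in the input size and the number of tests performed. Theorem 1.3 still applies, because repeating a noiseless test is useless.

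We also obtain a guarantee for a prescribed error probability.

**Corollary 7.1.** *Let tests be repeatable, and let $B>0$ and $0<\delta\le1/8$ be given. Suppose that some policy has expected cost at most $B$ and errs with probability at most $\delta$ under every hypothesis. Then our algorithm achieves the same error bound at expected cost*
$$O\Big(B\log s\cdot\Big(1+\frac{\log s}{\log(1/\delta)}\Big)\Big).$$

*Proof.* Put $\delta'=\delta/(2\alpha s)$. The plurality answer of $k$ independent runs of the given policy errs with probability at most $(4\delta)^{k/2}\le\delta^{k/6}$. This is at most $\delta'$ for some $k=O(1+\log s/\log(1/\delta))$.

Set $\Lambda=kB/(s\delta')$ and $L_j=\Lambda/\pi_\emptyset(j)$. The optimal risk is at most $2kB$, so our risk is at most $2\alpha kB$. This bounds our expected cost. It also shows that our error probabilities, summed over all hypotheses, total at most $2\alpha kB/\Lambda=\delta$. ∎

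For single-use tests and a prescribed positive error probability, we obtain only a bicriteria bound. Setting $L_j=B/\delta$ gives expected cost $O(B\log s)$ and average error probability $O(\delta\log s)$.

### 7.3 Submodular Cover for Mixtures of Product Distributions

Let each outcome $X_e$ be an element of a ground set $V$. Let $f:2^V\to\mathbb Z_{\ge0}$ be monotone submodular, with $f(\emptyset)=0$ and $f(V)=Q\ge1$. The goal is to run tests of least expected cost until their outcomes have value $Q$. We assume that running all tests always achieves this.

Independent items and explicit scenarios, the two models of [GGN21], are both special cases. The next result extends their fully adaptive guarantees [INZ12, GHKL16].

**Theorem 7.2.** *Submodular cover for a mixture of $s$ product distributions has an adaptive $O(\log(sQ))$-approximation algorithm.*

*Proof.* Put $K'=\lceil1+\ln(sQ)\rceil$. Use phases of $16K'$ rounds, with budgets doubling from $\min_ec_e$. Once $B\ge c(E)$, run all tests.

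Every earlier round starts with the information step of §5.1. If the outcomes $R$ seen so far have $f(R)<Q$, define
$$\phi(\cdot)=\frac{f(R\cup\cdot)-f(R)}{Q-f(R)}.$$
Then repeatedly run a test with $c_e\le B$ whose expected marginal gain in $\phi$ under $\bar P$ is at least $c_e/(4B)$. Stop when there is no such test, or when these tests have cost at least $B$. The gain of the round is the final value of $\phi$. A round that finishes during the information step, or that runs all tests, has gain 1.

Let $\bar\phi$ be the expected gain under $\bar P$. Each unit of cost yields expected gain at least $1/(4B)$, so the cost limit is reached with probability at most $4\bar\phi$. If the limit is not reached, submodularity shows that the optimal policy, truncated at cost $B$, adds at most $1/4$ in expectation. So the truncated policy completes the cover from $R$ with $\bar P$-probability at most $5\bar\phi+1/4$.

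Let $T$ be the set of tests of the optimal policy. Apply Lemma 5.1, with $12\xi=1/100$, to both policies. Given the history, the true expected gain is at least
$$\tfrac15\big(\Pr[c(T)\le B]-0.26\big)-0.01\ \ge\ \tfrac18-\Pr[c(T)>B].$$

Define $\Gamma$ and $G$ as before. The rounds with $B<c(T)$ have total budget at most $32K'c(T)$, so $G\ge\Gamma/8-32K'\cdot\mathtt{OPT}$. The gains along any run sum to at most $1+\ln Q$. As in §4.2, this gives $G\le\Gamma/16+K'\cdot\mathtt{OPT}$. Hence $\Gamma=O(K')\cdot\mathtt{OPT}$. The cost accounting in the proof of Theorem 1.1 bounds the expected cost by $O(\Gamma+K'\cdot\mathtt{OPT})$. ∎

## A Proof of Lemma 2.1

We use Ville's inequality: a nonnegative supermartingale that starts at 1 ever reaches $M$ with probability at most $1/M$.

The product $\prod_{k\le m}Y_{e_k}$ is such a supermartingale, which gives (a). Part (b) follows from $\mathbb E Y_e^\lambda=1-u_e(\lambda)\le e^{-u_e(\lambda)}$.

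For (c), put $\Delta_e=1-Y_e^\lambda$ and $u_e=u_e(\lambda)$. Then $\mathbb E\Delta_e=u_e$. Since $2\lambda\le1$, Jensen's inequality gives $\mathbb EY_e^{2\lambda}\le1$, and so $\mathbb E\Delta_e^2\le2u_e$.

Let $U=\mathbb E\sum_{e\in A}u_e$. By Markov's inequality,
$$\Pr\Big[\sum_{e\in A}\Delta_e^2\ge\frac z4\Big]\le\frac{8U}z,\qquad\Pr\Big[\sum_{e\in A}u_e\ge\frac z4\Big]\le\frac{4U}z.$$
The martingale sum $\sum_{e\in A}(\Delta_e-u_e)$ has second moment at most $2U$. So it is at least $z/2$ with probability at most $8U/z^2$.

Outside these three events, every $e\in A$ has $|\Delta_e|<\frac12$. Hence $-\ln(1-\Delta_e)\le\Delta_e+\Delta_e^2$, and
$$\lambda Z(A)\le\sum_{e\in A}(\Delta_e-u_e)+\sum_{e\in A}u_e+\sum_{e\in A}\Delta_e^2<z.$$
The three probabilities sum to at most $20U/z^2$. ∎

## B Numerical Precision

Posteriors, likelihood ratios and pruning probabilities are rationals of polynomial bit length. The covering condition $r_j\le0$ is a comparison of such rationals.

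Each score $I_e$, $h_e$ or $u_{ej}(\lambda_j)$ is zero exactly when the corresponding rational distributions coincide. Otherwise it is at least $2^{-\mathrm{poly}}$. For $u_{ej}$, this follows from $u_{ej}(\lambda)\ge2\lambda\,u_{ej}(\frac12)$, which holds by concavity. So we can compute, in polynomial time, a rational underestimate of each score that is within a factor of 2.

With these estimates, every lower bound on a score used in the analysis remains valid, and payments are still at most the true scores. The upper bounds on the scores of unselected tests, used in Lemmas 4.4, 5.1 and 5.3, grow by a factor of 2. Halving the two selection thresholds in Algorithm 2, doubling $B_1$ and quadrupling $x_0$ compensates for this.

In the price rules, we may replace the residual by a rational in $[r_j,r_j+1]$. Lemma 5.3 then holds with $\gamma+3$ in place of $\gamma+2$. We absorb this by decreasing each $R_j$ by $\ln3$ and tripling $C$. All these changes affect only constant factors.
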